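\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vk}{\mathbf k}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\phihat}{{\widehat\phi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
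\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Typically large $p$-torsion in Tate-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at least half of the elliptic curves over $\Q$ containing $\mu_7$ have more $7$-torsion in their Tate-Shafarevich group than any given bound. For a proportion arbitrarily close to one half, we bound the Mordell-Weil rank by a constant and determine the $7$-rank of $\Sha$ up to a bounded error. The proof writes a second descent in terms of coefficients of Hecke $L$-functions and sums these along a binary cubic form. We also show, for every prime $p\geq 7$, that $100\%$ of the Jacobians of the curves $y^p=x(x-a)(x-b)$ have a $\mu_p$-cover with large $\Sha[p]$. All results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

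A torsor under an abelian variety $A/\Q$ may have points over every completion of $\Q$ and still have no rational point. Such failures of the Hasse principle are the non-zero elements of the Tate-Shafarevich group $\Sha(A)$. Cassels \cite{cassels} proved that $\Sha[3]$ is unbounded among elliptic curves, and Fisher \cite{fisher,platonic} did the same for $\Sha[5]$ and $\Sha[7]$. Flynn and Shnidman \cite{FS} reached every prime $p$, with absolutely simple abelian varieties of higher dimension.

These examples are built from specially chosen primes, and they say nothing about a curve picked at random from the family in which they lie. One expects, in the spirit of Delaunay's heuristics \cite{delaunay}, that the phenomenon is common. In a family with an isogeny, the primes of bad reduction often force a Selmer group to be large. The difficulty is to show that, for a typical member, this group is not accounted for by rational points.

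\subsection{Results}
The elliptic curves over $\Q$ with a rational point of order $7$ are
\[E_t\colon\ y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2,\qquad t\in\Q\setminus\{0,1\},\]
the point being $P=(0,0)$. Those containing $\mu_7$ are the quotients $E'_t=E_t/\langle P\rangle$. Let $\TT(H)$ be the set of pairs of coprime integers $(a,b)$ with $|a|,|b|\leq H$ and $ab(a-b)\neq0$. We put $t=a/b$ and
\[F=F(a,b)=a^3-8a^2b+5ab^2+b^3.\]
Let $\omega(k)$ count the primes dividing $k$, and let $\omega_1(k)$ count those that are $1$ modulo $7$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $R$ such that, for all large $H$, the following hold for a proportion at least $\frac12-\varepsilon$ of the pairs in $\TT(H)$.
\begin{enumerate}
\item $\dim\Sel_7(E_t)\leq R$. In particular $E_t(\Q)$ and $E'_t(\Q)$ have rank at most $R$.
\item $\dim\Sha(E'_t)[7]$ differs by at most $R$ from $\omega(ab(a-b))-\omega_1(F)$.
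\item $\dim\Sha(E'_t)[7]=\frac52\log\log H+O\bigl((\log\log H)^{2/3}\bigr)$.
\end{enumerate}
\end{theorem}

For these $t$, the $\mu_7$-cover $E'_t\to E_t$ has $7^{(5/2+o(1))\log\log H}$ everywhere locally soluble twists, and all but at most $7^R$ of them violate the Hasse principle. Letting $\varepsilon\to0$ gives:

\begin{corollary}
For every $r$, the set of $t\in\Q$ with $(\Z/7\Z)^r\subset\Sha(E'_t)$ has lower density at least $\frac12$.
\end{corollary}

Our second result is much easier, but it applies to all $p\geq7$. It shows that the behaviour found in \cite{FS} is the rule in the family studied there.

\begin{theorem}\label{allp}
Let $p\geq7$ be prime and let $r\geq1$. Let $J$ be the Jacobian of $y^p=x(x-a)(x-b)$, and let $B$ be the dual of $J/\langle D\rangle$, where $D=[(0,0)+3(a,0)-4\infty]$. The proportion of $(a,b)\in\TT(H)$ for which $B$ is absolutely simple and $\dim\Sha(B)[p]\geq r$ tends to $1$ as $H\to\infty$.
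\end{theorem}

\begin{remark}
We expect Theorem \ref{main} to hold with $1$ in place of $\frac12$. Our proof needs $F$ to factor, and gives nothing when $F$ has a prime factor larger than $H^2$. We also leave open the question, recalled in \cite{FS}, of whether every prime divides the order of $\Sha(E)$ for some elliptic curve $E/\Q$.
\end{remark}

\subsection{Previous work}
The growth of isogeny Selmer groups in families was studied by Klagsbrun and Lemke Oliver \cite{KLO}, Chan and Verzobio \cite{CV}, and Koymans and Smith \cite{KS}. To pass from Selmer groups to $\Sha$ one needs to control the rank. In twist families Smith's work \cite{smith} does this; see also \cite{SW}. Among non-isotrivial families with torsion, Bhargava and Ho \cite{BH} bound the average rank for curves with a point of order $2$ or $3$, and Koymans, Pagano and Sofos \cite{KPS} treat a broad class of fibrations by $2$-descent. For $E_t$, Cho and Jeong \cite{CJ} bound the average analytic rank under GRH. Unconditionally, the descent in \cite{fisher} bounds the typical rank only by about $\frac52\log\log H$, and we know of no earlier proof that $\Sha(E'_t)[7]\neq0$ for a positive proportion of $t$.

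\subsection{Approach}
We perform a second descent on those Selmer classes $x,y$ that are supported on small primes. The resulting pairing is a triple symbol of R\'edei type, of the kind that governs Cassels-Tate pairings in \cite{smith}. For fixed $x$ and $y$, and after weighting by a power of $7$, it is essentially a coefficient of an entire $L$-function, evaluated at an ideal of norm $|F|$. The values of a cubic form are too sparse for us to sum such coefficients directly. Instead we use positivity to insert a factorization of $F$, and then follow Heath-Brown's treatment of bilinear sums \cite{HB}. Discarding the large primes by a sieve is an idea that goes back to Erd\H os, and it is applied to Selmer groups in \cite{KPS}. Theorem \ref{allp} compares two descents, as in \cite{FS}.

\subsection{Outline of proof}
Section \ref{s:first} recalls the first descent and computes the Galois module $E_t[7]$. Section \ref{s:second} constructs the pairing and relates it to $L$-functions. Section \ref{s:bilinear} proves the bilinear estimate, and Section \ref{s:primes} collects facts about the prime factors of $ab(a-b)F$. Theorem \ref{main} is proved in Section \ref{s:proof}. Section \ref{s:allp}, which can be read on its own, proves Theorem \ref{allp}.

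We write $e(s)=e^{2\pi is}$. The notation $X\lesssim X'$ means $X\ll H^{o(1)}X'$, with $N$ in place of $H$ in Proposition \ref{bilinear}. The constant $C$ may change from line to line.

\section{$\mu_7$-descent}\label{s:first}

\subsection{The cubic field}
The discriminant of $E_t$ is $\Delta=t^7(t-1)^7F(t,1)$. Let $\theta$ be a root of $F(X,1)$, a polynomial of discriminant $7^4$. Then $K=\Q(\theta)$ is the real subfield of $\Q(\mu_7)$. Its ring of integers $\OO$ is a principal ideal domain containing $\Z[\theta]$ with index $7$, so $\Z+\Z\theta$ is a direct summand of $\OO$. Let $\fp$ be the prime above $7$, and let $\Nm$ be the absolute norm.

For $(a,b)\in\TT(H)$ put $\alpha=a-\theta b$, so that $\Nm\alpha=|F|$. The integer $F$ is prime to $ab(a-b)$ and is not divisible by $7^3$. A prime $\ell\neq7$ dividing $F$ splits in $K$, so $\ell\equiv\pm1\pmod7$, and exactly one prime above it divides $\alpha$.

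Fix $\tau\in G_\Q$ which squares the elements of $\mu_7$ and fixes the real seventh root of every rational number. It generates $\mathrm{Gal}(K/\Q)$. Put $\Theta=1+2\tau-3\tau^2$.

\subsection{Selmer groups}
Let $\phihat\colon E_t\to E'_t$ be the quotient map and $\phi$ its dual, whose kernel is $\mu_7$. Let $\PP$ be the set of primes dividing $ab(a-b)$. The following is Fisher's first descent \cite{fisher}.

\begin{proposition}\label{fisher}
There is a set $\QQ$, disjoint from $\PP$ and consisting of the primes $\ell\equiv1\pmod7$ dividing $F$ together with possibly $7$, such that:
\begin{enumerate}
\item $\Sel_\phi(E'_t)$ is the group of $x\in\Q^*/\Q^{*7}$ which are supported on $\PP$ and are seventh powers in $\Q_\ell$ for all $\ell\in\QQ$;
\item $\Sel_\phihat(E_t)$ is the group of characters $G_\Q\to\Z/7\Z$ which are unramified outside $\QQ$ and locally trivial at $\PP$.
\end{enumerate}
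\end{proposition}

These are the kernels of a matrix and of its transpose, so
\begin{equation}\label{ratio}
\dim\Sel_\phi(E'_t)=\#\PP-\#\QQ+\dim\Sel_\phihat(E_t).
\end{equation}
Let $\MM_t$ be the image of the second map in the exact sequence
\begin{equation}\label{selseq}
\Sel_\phihat(E_t)\longrightarrow\Sel_7(E_t)\longrightarrow\Sel_\phi(E'_t).
\end{equation}
It contains the classes of all rational points. Our main task is to show that $\MM_t$ is small.

\subsection{The module $E_t[7]$}
Identify $\langle P\rangle$ with $\frac17\Z/\Z$ and $E_t[7]/\langle P\rangle$ with $\mu_7$. Any perfect pairing $\langle\ ,\ \rangle\colon\mu_7\times\mu_7\to\frac17\Z/\Z$ is $G_K$-invariant. Over $K$, it makes the set of splittings of $E_t[7]\to\mu_7$ into a $\mu_7$-torsor.

\begin{lemma}\label{ext}
The pairing can be chosen so that, for all $t$, this is the torsor of seventh roots of
\[u=u(t)=(1-t/\theta)^\Theta=(-\alpha/\theta)^\Theta.\]
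If $v\neq\fp$ is a prime of $K$ dividing $ab(a-b)$, then $E_t$ is a Tate curve over $K_v$, and its subgroup $\mu_7$ is a splitting. The corresponding root $w_v\in K_v$ of $u$ is a unit whose residue depends only on $(a,b)$ modulo $v$.
\end{lemma}

\begin{proof}
Regard $t$ as a variable and put $\OO'=\OO[1/7]$. The splittings form a $\mu_7$-torsor over the unique factorization domain $\OO'[t,1/\Delta]$, so they are the seventh roots of some unit $u$ of this ring.

At $t=0$ the curve becomes $y^2+xy=x^3$, with a split node at $P$. The subgroup $\mu_7$ of its smooth locus lifts uniquely to $\OO'[[t]]$. It gives a splitting over $\OO'((t))$, and it specializes to Tate's $\mu_7$ when $v(t)>0$. The same holds at $t=1$ and $t=\infty$, because the substitution $t\mapsto(t-1)/t$ only replaces $P$ by a multiple. So $u$ is a seventh power in the completions at these three cusps, and we may take $u=\prod_{i=0}^2(1-t/\tau^i\theta)^{k_i}$.

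The $k_i$ are not all divisible by $7$, since $\Delta$ has a simple zero at $\theta$ and so $E_t[7]$ is ramified there. The torsor comes from one over $\Q(t)$ under $\mathrm{Hom}(\mu_7,\Z/7\Z)$. As $\tau$ acts on this group by $2^{-1}$ and on $\mu_7$ by $2$, we have $\tau u\equiv u^4$ modulo seventh powers. Hence $k_{i+1}\equiv2k_i\pmod 7$, and after scaling the pairing we may take $(k_i)=(1,2,-3)$.

Finally, $\theta$ and $\theta-1$ are units, so $u$ is a unit in the power series ring over $\OO'$ at each of the three cusps. The root given by the splitting lies in the same ring, and $w_v$ is congruent to its constant term.
\end{proof}

\section{A second descent}\label{s:second}

Fix a squarefree integer $d\geq1$ prime to $7$. Let $Y_d$ be the group of classes in $\Q^*/\Q^{*7}$ which are supported on the primes dividing $d$ and are seventh powers in $\Q_7$. We identify $x\in Y_d$ with the Kummer cocycle $G_K\to\mu_7$ of its real seventh root. This identification is a homomorphism, and we write cochains additively. For non-zero $\gamma\in\OO$, put
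\[S(\gamma)=\{x\in Y_d: x\in K_v^{*7}\text{ for all }v\mid\gamma\}.\]
For each prime $v$ of $K$, choose a decomposition group $D_v\subset G_K$ on which every $y\in Y_d\cap K_v^{*7}$ vanishes. This is possible because the field generated over $K$ by the real seventh roots of these $y$ embeds in $K_v$.

\subsection{A cochain with small conductor}

\begin{lemma}\label{cochain}
For $x,y\in Y_d$ there are a power $n$ of $7$, with $7\leq n\leq7d^3$, and a continuous map $c\colon G_K\to\frac1n\Z/\Z$, unramified outside $7d$, whose coboundary is $x\cup y$. That is,
\begin{equation}\label{dc}
c(gg')=c(g)+c(g')-\langle x(g),g\,y(g')\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By Tate's theorem that $H^2(K,\Q_7/\Z_7)=0$ \cite[\S6]{serre}, there is a solution $c$ with values in $\Q_7/\Z_7$. We are free to add characters to it.

A unit of $K$ which is a seventh power in $K_\fp$ is a seventh power in $K$, because $\Q(\mu_7)$ has no unramified extension of degree $7$. Comparing ranks gives $\OO_\fp^*\mathbin{\widehat\otimes}\Z_7=(\OO^*\otimes\Z_7)\times(1+7\Z_7)$. By class field theory, the maximal abelian pro-$7$ quotient of $G_K$ is therefore
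\[(1+7\Z_7)\times\prod_{v\neq\fp}(\OO/v)^*\otimes\Z_7.\]
By \eqref{dc}, the restriction of $c$ to the absolute Galois group of $K(\mu_7,x^{1/7},y^{1/7})$ is a homomorphism invariant under conjugation by $G_K$. So for $v\nmid7d$ its restriction to inertia is a character of $(\OO/v)^*$, trivial for almost all $v$. Subtracting these characters makes $c$ unramified outside $7d$. Now $7c$ is a character, and by adding to $c$ a character of the first factor we make $7c$ trivial on that factor. The order of $7c$ is then at most $d^3$.
\end{proof}

Fix such a $c=c_{x,y}$ for each pair, and put $\psi=7c$. If $y\in K_v^{*7}$, then $c|_{D_v}$ is a homomorphism, which local class field theory turns into a character $c_v$ of $K_v^*$. In the same way $\psi$ has a local component $\psi_v$ at every $v$.

\subsection{The pairing}
Suppose that $d\mid ab(a-b)$. For $x,y\in S(\alpha)$ define
\[\beta_t(x,y)=\sum_{v\mid7F}c_v(u)+\sum_{v\mid d}\psi_v(w_v).\]
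This plays the role of the Cassels-Tate pairing, and we prove directly the two properties that we need. Note that $\MM_t\cap Y_d\subset S(\alpha)$, by Proposition \ref{fisher} and because all $\ell$-adic units are seventh powers when $\ell\equiv-1\pmod7$.

\begin{proposition}\label{pairing}
The function $\beta_t(x,y)$ is a homomorphism in $y$. It vanishes if $x\in\MM_t$.
\end{proposition}

\begin{proof}
The difference $\xi=c_{x,y}+c_{x,y'}-c_{x,yy'}$ is a character unramified outside $7d$. As $w_v^7=u$, and $u$ is a unit away from $F$, the corresponding difference of values of $\beta_t$ is $\sum_v\xi_v(u)$, taken over all places. This is zero by reciprocity.

Now let $x\in\MM_t$. Choose an $n$th root of $u$, with Kummer cocycle $\widetilde\eta\colon G_K\to\mu_n$. Its $(n/7)$th power is a seventh root of $u$, with cocycle $\eta$. By Lemma \ref{ext} this root gives coordinates on $E_t[7]$ in which
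\[g(z,\zeta)=(z+\langle\eta(g),g\zeta\rangle,\ g\zeta).\]
A Selmer class lifting $x$ is represented over $K$ by a cocycle $(z,x)$, where the cochain $z$ has coboundary $-\eta\cup x$. It follows from \eqref{dc} that
\[\Gamma=z\cup y-\widetilde\eta\cup c\]
is a $2$-cocycle with values in $\mu_n$. Multiplying the root of $u$ by $\zeta\in\mu_n$ adds the coboundary of $\zeta$ to $\widetilde\eta$, and subtracts $\zeta^{n/7}\cup x$ from $z$. This changes $\Gamma$ by the coboundary of $-\zeta\cup c$. So we may compute each local invariant of $\Gamma$ with whichever root we like.

If $v\mid7F$, then $y$ vanishes on $D_v$. The invariant is that of $-\widetilde\eta\cup c$, which is $c_v(u)$ up to a universal sign.

If $v\mid ab(a-b)$ and $v\neq\fp$, choose the root whose $(n/7)$th power is $w_v$. Then $E_t[7]$ is a direct sum over $D_v$. The local Kummer image of a Tate curve comes from its subgroup $\mu_7$, so $z$ vanishes on $D_v$. Also $\widetilde\eta|_{D_v}$ is the Kummer cocycle of $w_v$, with values in $\mu_{n/7}$. The invariant is thus $\psi_v(w_v)$, with the same sign as before. It is zero unless $v\mid d$.

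At the other finite places every cochain is unramified and the invariant is zero. The real places contribute nothing, since $n$ is odd. As the invariants sum to zero, $\beta_t(x,y)=0$.
\end{proof}

We next separate the dependence on $t$. For a prime $\fl\nmid7d$ of $K$ put
\[h(\fl)=c(\Fr_\fl)+2c(\Fr_{\tau\fl})-3c(\Fr_{\tau^2\fl}),\]
where $\Fr_v\in D_v$ is a Frobenius element. For $\gamma\in K^*$ put $\lambda(\gamma)=c_\fp(\gamma^\Theta)$. This is a homomorphism, and on integers prime to $7$ it depends only on $\gamma$ modulo $7n$. By Lemma \ref{ext},
\begin{equation}\label{explicit}
\beta_t(x,y)=\lambda_0(a,b)+\lambda(\alpha)+\sum_{\fl\nmid 7d}v_\fl(\alpha)h(\fl),
\end{equation}
where $\lambda_0$ is periodic modulo $d$. The functions $\lambda_0,\lambda,h$ depend only on $d,x,y$.

\subsection{A Hecke $L$-function}
Assume from now on that $x$ and $y$ are linearly independent. Let $K_y=K(y^{1/7})$, using the real root. This field is stable under $\tau$, and $c$ is a homomorphism on its Galois group. So
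\[\chi(g)=c(g)+2c(\tau g\tau^{-1})-3c(\tau^2g\tau^{-2})\]
is a character of $G_{K_y}$. It is killed by $n$ and unramified outside $7d$, so its conductor divides $7nd$. For a prime $\fl\nmid7d$ of degree one, let $f(\fl)=\sum e(\chi(\Fr_\fL))$, summed over the primes $\fL$ of $K_y$ of degree one above $\fl$. Put $f(\nu)=\prod_{\fl\mid\nu}f(\fl)$ if $\Nm\nu$ is squarefree and prime to $7d$, and $f(\nu)=0$ otherwise.

\begin{lemma}\label{coeff}
Suppose $\Nm\nu$ is squarefree and prime to $7d$. Then $f(\nu)=0$ unless $x,y\in S(\nu)$, in which case
\[f(\nu)=7^{\omega_1(\Nm\nu)}e\Bigl(\sum_{\fl\mid\nu}h(\fl)\Bigr).\]
\end{lemma}

\begin{proof}
It is enough to consider one prime $\fl$, of norm $\ell$. If $\ell\equiv-1\pmod7$, then $x$ and $y$ are local seventh powers and each $\tau^i\fl$ has exactly one prime of degree one above it, so $f(\fl)=e(h(\fl))$.

Let $\ell\equiv1\pmod7$. If $y\notin K_\fl^{*7}$, the sum is empty. Otherwise there are seven primes $\fL$. Their Frobenius elements are $\sigma g\sigma^{-1}$, where $g=\Fr_\fl$, the element $\sigma$ fixes $\mu_7$, and $y(\sigma)$ runs over $\mu_7$. By \eqref{dc},
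\[c(\sigma g\sigma^{-1})=c(g)+\langle x(g),y(\sigma)\rangle.\]
Conjugation by $\tau$ doubles both $x(g)$ and $y(\sigma)$. Since $1+2\cdot4-3\cdot16\equiv3\pmod7$, we get
\begin{equation}\label{comm}
\chi(\sigma g\sigma^{-1})=\chi(g)+3\langle x(g),y(\sigma)\rangle.
\end{equation}
If $x(g)\neq0$, the seven terms sum to zero. If $x(g)=0$, then $c$ is constant on the primes above each $\tau^i\fl$, and every term is $e(h(\fl))$.
\end{proof}

Identify $\OO$ with $\Z^3$ by a basis that begins $1,\theta$. Fix a smooth function $V\geq0$ of compact support in $(K\otimes\R)^*$, such that for every $N$, each ideal with norm in $(N^3/8,N^3]$ has a generator $\nu$ with $V(\nu/N)=1$. It exists by the unit theorem.

\begin{lemma}\label{hecke}
For $q\geq1$, $\nu_0\in\OO$ and $s\in\R^3$,
\[\sum_{\nu\equiv\nu_0\ (q)}V(\nu/N)\,e(s\cdot\nu/N)f(\nu)\ll\bigl(dq(1+|s|)\bigr)^CN^{9/4}.\]
\end{lemma}

\begin{proof}
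Let $\nu_1$ generate the ideal $(\nu_0,q)$. In a non-zero term $\nu=\nu_1\nu_2$ with $\nu_2$ prime to $q$, and $f(\nu)=f(\nu_1)f(\nu_2)$. Split $\nu_2$ into classes modulo $q$, detect these by characters, and apply Mellin inversion on $(K\otimes\R)^*$. We obtain integrals of $(N^3/\Nm\nu_1)^w$ against the series
\[Z(w,\xi)=\sum_{(\mathfrak a,q)=1}f(\mathfrak a)\xi(\mathfrak a)\Nm\mathfrak a^{-w},\]
summed over the unitary Hecke characters $\xi$ modulo $q$, taken up to twists by powers of the norm. The Mellin weights are entire and are $\ll_j(1+|s|)^j(1+|w|+\|\xi\|)^{-j}$ in vertical strips, where $\|\xi\|$ is the size of the archimedean parameters of $\xi$.

Comparing Euler factors, $Z(w,\xi)$ is the Hecke $L$-function of $e(\chi)\cdot(\xi\circ\Nm_{K_y/K})$, without its factors at $7dq$, times a function which is holomorphic and uniformly bounded for $\mathrm{Re}\,w\geq3/4$. By independence and the Chebotarev theorem, there are infinitely many $\fl$ of degree one at which $y$ is a seventh power and $x$ is not. By \eqref{comm}, our Hecke character takes different values on the primes above such an $\fl$. So it is not a power of the norm, and its $L$-function is entire. The field $K_y$ has degree $21$ and discriminant $O(d^C)$. Moving to $\mathrm{Re}\,w=3/4$ and using the convexity bound proves the lemma.
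\end{proof}

\section{Bilinear sums}\label{s:bilinear}

The next proposition is a version of the Type II estimate of \cite{HB}, with a power saving. We write $\widehat B(s)=\sum_\vn B(\vn)e(s\cdot\vn)$.

\begin{proposition}\label{bilinear}
Given $\varepsilon>0$ and $C_1\geq1$, there is $\kappa>0$ with the following property. Let $N^{1+\varepsilon}\leq M\leq N^{2-\varepsilon}$. Let $A$ and $B$ be functions on $\Z^3$ bounded by $1$, with $A$ supported on $0<|\vm|\leq M$ and $B$ on primitive vectors with $|\vn|\leq N$. Suppose that, for some $\Xi\geq1$,
\[|\widehat B(\vk/q+s/N)|\leq\Xi\,\bigl(q(1+|s|)\bigr)^{C_1}N^{5/2}\qquad(\vk\in\Z^3,\ q\geq1,\ s\in\R^3).\]
Then $\sum_{\vm\cdot\vn=0}A(\vm)B(\vn)\ll\Xi\,(MN)^{2-\kappa}$.
\end{proposition}

\begin{proof}
We use two counts, in which $X$ and $X'$ are at most a power of $N$. By the divisor bound, there are $\lesssim(XX')^2$ orthogonal pairs of non-zero vectors of lengths at most $X$ and $X'$. Next, consider pairs of primitive vectors $\vn_1,\vn_2$ of length at most $N$ such that $0<|\vn_1\times\vn_2|\leq X'$ and the primitive part $\vm_0$ of $\vn_1\times\vn_2$ has length at most $X$. Given $\vm_0$ and $\vn_1$, there are $O(X'/|\vm_0|)$ choices for $\vn_1\times\vn_2$, and each determines $\vn_2$ modulo $\Z\vn_1$. So the number of these pairs is
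\begin{equation}\label{pairs}
\ll\sum_{\vm_0\cdot\vn_1=0}\frac{X'N}{|\vm_0||\vn_1|}\lesssim XX'N^2.
\end{equation}

By the first count, the $\vm$ whose primitive part has length at most $MN^{-\varepsilon/2}$ contribute $\lesssim M^2N^{2-\varepsilon/2}$. Sort the others by their content and their dyadic size. After decreasing $\varepsilon$, we may then assume that $A$ is supported on primitive vectors with $M/2\leq|\vm|\leq M$.

Let $U\geq0$ be smooth and even, supported on $\frac14\leq|\cdot|\leq2$ and at least $1$ on $\frac12\leq|\cdot|\leq1$. By Cauchy's inequality it suffices to bound
\[\sum_{\vn_1,\vn_2}B(\vn_1)\overline{B(\vn_2)}\sum_{\substack{\vm\text{ primitive}\\ \vm\cdot\vn_1=\vm\cdot\vn_2=0}}U(\vm/M)\]
by $O(\Xi^2MN^{4-\kappa'})$ for some $\kappa'>0$. The terms $\vn_1=\pm\vn_2$ give $\lesssim M^2N^2\leq MN^{4-\varepsilon}$. For the others the inner sum is
\begin{equation}\label{inner}
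2\sum_{Dj\,\mid\,\vn_1\times\vn_2}\mu(j)\,U\Bigl(\frac{\vn_1\times\vn_2}{DM}\Bigr),
\end{equation}
and each summand here vanishes when $\vn_1=\pm\vn_2$. Put $D_0=N^2/M\leq N^{1-\varepsilon}$, so that $D\leq4D_0$, and let $G$ be a small power of $N$. By \eqref{pairs}, the terms with $j>G$ or $D<D_0/G$ contribute $\lesssim MN^4/G$.

For the remaining $D$, multiply the last factor of \eqref{inner} by a fixed smooth cutoff in $(\vn_1/N,\vn_2/N)$. Its Fourier transform at $s=(s_1,-s_2)\in\R^6$ is $\ll_i(1+|s|/G)^{-i}$. After Fourier inversion we must bound, for $r=Dj\in[D_0/G,4GD_0]$, the sums
\[T_r=\sum_{r\,\mid\,\vn_1\times\vn_2}B(\vn_1)e(s_1\cdot\vn_1/N)\,\overline{B(\vn_2)e(s_2\cdot\vn_2/N)}.\]
As the $\vn_i$ are primitive, the condition says that $\vn_1$ is congruent modulo $r$ to a unit multiple of $\vn_2$, and the unit is unique. Detecting this by additive characters gives
\[|T_r|\leq r^{-2}\sum_{i=1,2}\ \sum_{\vk\bmod r}|\widehat B(\vk/r+s_i/N)|^2.\]
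Putting the fractions in lowest terms, indicated by a star, we find
\begin{equation}\label{lowest}
\sum_r|T_r|\ll\frac G{D_0}\sum_{i=1,2}\ \sum_{q\leq4GD_0}\frac1q\ \sideset{}{^*}\sum_{\vk\bmod q}|\widehat B(\vk/q+s_i/N)|^2.
\end{equation}

Consider the fractions with $Q<q\leq2Q$, where $Q\leq N$. If $\vk'/q'$ is within $1/N$ of $\vk/q$, then $q\vk'-q'\vk$ has length $O(Q^2/N)$ and determines $\vk'/q'$. This vector lies in $\Z\vk+q\Z^3$, a lattice of determinant $q^2$ whose successive minima lie in $[1,q]$. So there are $O(1+Q^2/N)$ possibilities. By the large sieve in dimension three, this range contributes $O((1/Q+Q/N)N^6)$ to the sum over $q$ in \eqref{lowest}.

We use this for $q>Q_0=N^{1/(2C_1+4)}$, and the hypothesis for $q\leq Q_0$. Since $N^6/D_0=MN^4$, integration over $s$ gives a total
\[\lesssim G^{2C_1+7}MN^4\bigl(\Xi^2/Q_0+GN^{-\varepsilon}\bigr).\]
This is enough if $G$ is a sufficiently small power of $N$.
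\end{proof}

\begin{corollary}\label{typeII}
Given $\varepsilon_1>0$, there are $\kappa,C>0$ with the following property. Suppose that
\begin{equation}\label{range}
H^{1+\varepsilon_1}\leq N^3\leq8H^{3/2-\varepsilon_1}.
\end{equation}
Let $f$ be attached to independent $x,y\in Y_d$. Let $A$ be a function on $\OO$ supported on $0<|\gamma|\ll H/N$, and let $\Phi$ be a function on $(\OO/q)^2$, both bounded by $1$. Then
\[\sum_{\gamma,\nu}A(\gamma)\Phi(\gamma,\nu)V(\nu/N)f(\nu)\ll(dq)^CH^{2-\kappa},\]
where the sum is over pairs such that $\gamma\nu=a-\theta b$ with $a,b$ coprime.
\end{corollary}

\begin{proof}
First omit the coprimality. The third coordinate of $\gamma\nu$ is $\vm\cdot\nu$, where $\gamma\mapsto\vm$ is linear and injective. Fix the classes of $\gamma$ and $\nu$ modulo $q$. The function $f$ is supported on primitive vectors and is $\lesssim1$, so Lemma \ref{hecke} and Proposition \ref{bilinear} give the bound.

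Now detect coprimality by $\sum_{j\mid\gamma\nu}\mu(j)$. The terms with $j>G$ contribute $\lesssim H^2/G$, and to the others we apply the bound just proved with modulus $qj$. Take $G$ to be a small power of $H$.
\end{proof}

\section{The primes of bad reduction}\label{s:primes}

Probabilities in this section refer to the uniform measure on $\TT(H)$, and $\Lambda=\log\log H$. The polynomial $F(X,1)$ has three roots modulo each prime $\ell\equiv1\pmod7$. So the usual Tur\'an-Kubilius variance computation shows that, with probability $1-o(1)$,
\begin{equation}\label{TK}
\#\PP=3\Lambda+O(\Lambda^{2/3}),\qquad\#\QQ=\tfrac12\Lambda+O(\Lambda^{2/3}).
\end{equation}

\subsection{Divisors of $F$}
Let $\rho(k)$ be the number of roots of $F(X,1)$ modulo $k$. For fixed $\varepsilon_0>0$ we have the standard estimate (compare \cite{daniel})
\begin{equation}\label{level}
\sum_{\substack{k\leq H^{2-\varepsilon_0}\\ k\text{ squarefree}}}\Bigl|\mathrm{Prob}(k\mid F)-\frac{\rho(k)}{\prod_{\ell\mid k}(\ell+1)}\Bigr|\lesssim H^{-\varepsilon_0/2}.
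\end{equation}
Indeed, each root $r$ gives a lattice $a\equiv rb\pmod k$. M\"obius inversion counts its points in $\TT(H)$ with error $\lesssim H/|\vm|$, where $\vm$ is its shortest non-zero vector. We have $|\vm|\ll\sqrt k$, and each $\vm$ occurs $\lesssim1$ times because $k$ divides $F(\vm)\neq0$.

\begin{lemma}\label{divisor}
For every $\varepsilon>0$ there are $\varepsilon_1,\delta_0>0$ such that, for large $H$ and with probability at least $\frac12-\varepsilon$, the integer $F$ has a squarefree divisor in $[H^{1+\varepsilon_1},H^{3/2-\varepsilon_1}]$ all of whose prime factors exceed $H^{\delta_0}$.
\end{lemma}

\begin{proof}
We choose $\varepsilon_0,\delta_0,\varepsilon_1$ small, in this order. By \eqref{level}, the sum of $\log\ell$ over primes $\ell\leq H^{2-2\varepsilon_0}$ dividing $F$ has mean $(2-2\varepsilon_0+o(1))\log H$. Since $|F|\leq15H^3$, the probability that $F$ has a larger prime factor is at most $(1+2\varepsilon_0)/(2-2\varepsilon_0)+o(1)$. The probability of a prime factor in $[H^{1-3\varepsilon_0},H^{1+\varepsilon_0}]$ is $O(\varepsilon_0)$. We discard both events.

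Let $F_1$ be the product of the primes above $H^{\delta_0}$ dividing $F$. The product of the other primes dividing $F$ exceeds $H^{\varepsilon_0/3}$ with probability $O(\delta_0/\varepsilon_0)$. For each $k\leq4H^{3/2}$, there are $\lesssim H^2/k^2+1$ pairs with $k^2\mid F$, as one sees by counting primitive points in lattices of index $k^2$. So with probability $1-o(1)$ the largest square factor of $F$ is at most $H^{\varepsilon_0/3}$, and also $|F|\geq H^{3-\varepsilon_0/3}$. We may therefore assume $F_1\geq H^{3-\varepsilon_0}$.

Now $F_1$ has a divisor $k\in[H^{1+\varepsilon_0},H^{2-2\varepsilon_0}]$. Either its largest prime factor is one, or all its prime factors are below $H^{1-3\varepsilon_0}$ and we multiply them together one at a time. The smaller of $k$ and $F_1/k$ lies in $[H^{1+\varepsilon_0},4H^{3/2}]$. Finally, by \eqref{level} and the upper bound sieve, $F_1$ has a divisor in $[H^{3/2-\varepsilon_1},4H^{3/2}]$ with probability $O_{\delta_0}(\varepsilon_1)+o(1)$.
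\end{proof}

\subsection{The dual Selmer group}

\begin{lemma}\label{dual}
For every $\varepsilon>0$ there is $R_0$ such that, for large $H$, we have $\dim\Sel_\phihat(E_t)\leq R_0$ with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. Outside an event of probability $O(\delta)+o(1)$, we have $\#\QQ\leq0.6\Lambda$, and the primes up to $H^\delta$ dividing $F$ have product at most $H^{1/10}$. Suppose in addition that the dimension exceeds $4/\delta+1$. Then by Proposition \ref{fisher} there is a primitive Dirichlet character $\xi$ of order $7$, trivial on $\PP$, whose conductor $k\leq H^{1/10}$ divides $F$ and is a product of at most $0.6\Lambda$ distinct primes that are $1$ modulo $7$. We show that this has probability $o(1)$.

Call $\xi$ \emph{good} if $\mathrm{Re}\sum_{\ell\leq H^{1/10}}\xi^i(\ell)/\ell\leq\Lambda/10$ for $1\leq i\leq6$. In that case the primes $\ell\leq H^{1/10}$ with $\xi(\ell)\neq0,1$ have reciprocal sum at least $0.77\Lambda$. None of them divides $ab(a-b)$. By the upper bound sieve, a given good $\xi$ therefore occurs with probability $O(3^{\omega(k)}k^{-1}(\log H)^{-2.3})$. There are $6^{\omega(k)}$ characters of conductor $k$, and
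\[\sum_k\frac{18^{\omega(k)}}k\leq5^{0.6\Lambda}\prod_{\substack{\ell\leq H\\ \ell\equiv1\ (7)}}\Bigl(1+\frac{3.6}\ell\Bigr)\ll(\log H)^{1.6}.\]
So the good characters contribute $o(1)$.

The real part in the definition is $\log|L(1+1/\log H,\xi^i)|+O(1)\leq\log\log k+O(1)$. So a bad character has $k\geq k_0=\exp((\log H)^{1/11})$. For such a character, the sum of $\xi^i(\ell)/\ell$ is at least $1/\log H$ in size for some $i$ and some dyadic block of primes starting at $X\geq\exp(\Lambda^2)$. Let $k_0\leq Q\leq H$, and let $j$ be least with $X^j\geq Q^2$. The multiplicative large sieve, applied to the $j$th power of the sum over a block, shows that this happens for
\[\ll2^jj!\,(\log H)^{2j}\ll Q^{8/\Lambda}(\log H)^4\]
characters of conductor at most $Q$. Hence there are $O(Q^{1/2})$ bad characters up to $Q$. Each occurs with probability $O(3^{\omega(k)}/k)$, and summing over dyadic $Q\geq k_0$ gives $o(1)$.
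\end{proof}

\subsection{Sieve weights}
Fix a smooth $\varphi\colon\R\to[0,1]$ supported in $[-1,1]$ with $\varphi(0)=1$. For $Z=H^{\delta_1}$, with $0<\delta_1<1$ fixed, and for squarefree $k$, put
\[W(k)=\Bigl(\sum_{j\mid k}\mu(j)\,\varphi\Bigl(\frac{\log j}{\log Z}\Bigr)\Bigr)^2.\]
Then $W\geq0$, and $W(k)=1$ if all prime factors of $k$ exceed $Z$.

\begin{lemma}\label{weights}
The quantity $\bigl(\sum_k7^{\omega(k)}W(k)\bigr)^2$, where $k$ runs over the squarefree divisors of $ab(a-b)F$, has mean $O_{\delta_1,C}(1)$ on $\TT(CH)$.
\end{lemma}

\begin{proof}
Write $\varphi(r)=\int\widehat\varphi(s)e^{irs}ds$, and put $g_s(\ell)=\min(1,|s|\log\ell/\log Z)$. The sum inside $W(k)$ is $\int\widehat\varphi(s)\prod_{\ell\mid k}(1-\ell^{is/\log Z})\,ds$. Two applications of Cauchy's inequality bound our quantity by a constant times
\[\int|\widehat\varphi(s)|\prod_{\ell\mid ab(a-b)F}(1+28g_s(\ell))^2\,ds.\]
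The primes above $H^{1/4}$ contribute a bounded factor. Following Landreau \cite{landreau}, divide the others into at most $26$ groups, each with product at most $H^{1/2}$, and keep the group that contributes most. The product is then $\ll\sum_j\prod_{\ell\mid j}C_2\,g_s(\ell)$, where $C_2$ is absolute and $j$ runs over the squarefree divisors of $ab(a-b)F$ up to $H^{1/2}$. A given $j$ occurs with probability $O(6^{\omega(j)}/j)$, so the mean is
\[\ll\prod_{\ell\leq H}\bigl(1+6C_2\,g_s(\ell)/\ell\bigr)\ll\bigl((1+|s|)/\delta_1\bigr)^{6C_2}.\]
The rapid decay of $\widehat\varphi$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Take $\varepsilon_1$ and $\delta_0$ from Lemma \ref{divisor}. Let $\delta>0$ be small in terms of $\varepsilon_1$, and let $0<\delta_1\leq\min(\delta,\delta_0)$. Let $\Pi(a,b)$ be the product of the primes other than $7$ in $\PP$. Suppose that $d\mid\Pi(a,b)$ and that $\alpha=\gamma\nu$, with $\Nm\nu$ squarefree and prime to $7$. Define
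\[\Psi_d(\gamma,\nu)=\frac{7^{\omega_1(\Nm\nu)}}{\#S(\gamma)}\sum_{x,y\in S(\alpha)}e(\beta_t(x,y)).\]
By Proposition \ref{pairing}, the sum over $y$ is $0$ or $\#S(\alpha)$, and is the latter for $x\in\MM_t$. The index of $S(\alpha)$ in $S(\gamma)$ is at most $7^{\omega_1(\Nm\nu)}$. Hence
\begin{equation}\label{positive}
\Psi_d(\gamma,\nu)\geq\#(\MM_t\cap Y_d)>0.
\end{equation}

Choose $C_0$ so that $|\alpha/\nu|\leq C_0H/N$ whenever $(a,b)\in\TT(H)$ and $V(\nu/N)\neq0$. Consider
\[\Sigma=\sum_N\ \sum_{d\leq H^\delta}\ \sum_{\gamma,\nu}V(\nu/N)\,W(\Nm\nu)\,W(\Pi(a,b)/d)\,\Psi_d(\gamma,\nu).\]
Here $N$ runs over the powers of $2$ satisfying \eqref{range}. The inner sum is over pairs such that $|\gamma|\leq C_0H/N$, the norm of $\nu$ is squarefree and prime to $7$, and $\gamma\nu=a-\theta b$ with $a,b$ coprime and $d\mid\Pi(a,b)$. All such $(a,b)$ lie in $\TT(CH)$.

\begin{proposition}\label{moment}
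We have $\Sigma\ll_{\varepsilon_1,\delta_1}H^2$.
\end{proposition}

\begin{proof}
There are at most $8\,\#S(\alpha)$ linearly dependent pairs $x,y$, so they contribute at most $8\cdot7^{\omega(\Nm\nu)}$ to $\Psi_d$. Given $\alpha$, the integer $\Nm\nu$ determines the ideal $(\nu)$, and so leaves $O(1)$ choices for $N$ and $\nu$. By Lemma \ref{weights}, the dependent pairs contribute $O(H^2)$ to $\Sigma$.

Now fix $N$, $d$ and independent $x,y\in Y_d$. There are $\lesssim H^\delta$ such choices. Since $S(\alpha)=S(\gamma)\cap S(\nu)$, equation \eqref{explicit} and Lemma \ref{coeff} show that the contribution of $(x,y)$ to $\Psi_d$ is
\[e\bigl(\lambda_0(a,b)+\lambda(\nu)\bigr)\,A(\gamma)\,f(\nu),\]
where $A(\gamma)=0$ unless $x,y\in S(\gamma)$, and in that case
\[A(\gamma)=\frac1{\#S(\gamma)}\,e\Bigl(\lambda(\gamma)+\sum_{\fl\nmid7d}v_\fl(\gamma)h(\fl)\Bigr).\]
Expand the two weights $W$. This gives at most $Z^4$ sums. In each of them, the divisibility conditions and the factor $e(\lambda_0+\lambda(\nu))$ depend only on $\gamma$ and $\nu$ modulo some $q\leq49d^4Z^4$. By Corollary \ref{typeII}, the independent pairs contribute $O(H^{2-\kappa+C\delta})$ in all, with $\kappa$ and $C$ independent of $\delta$. We take $\delta<\kappa/C$.
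\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
For $(a,b)\in\TT(H)$, let $d(t)$ be the product of the primes up to $Z$ dividing $\Pi(a,b)$. The mean of $\log d(t)$ is $O(\delta_1\log H)$. So we can fix $\delta_1$ such that $d(t)\leq H^\delta$ with probability at least $1-\varepsilon$. Let $\mathcal G$ be the set of pairs for which this and the conclusion of Lemma \ref{divisor} both hold. It has probability at least $\frac12-2\varepsilon$.

For a pair in $\mathcal G$, the divisor from Lemma \ref{divisor} is the norm of an ideal dividing $\alpha$. This ideal and $d=d(t)$ give a term of $\Sigma$ in which all three weights equal $1$. By \eqref{positive} and Proposition \ref{moment},
\[\sum_{(a,b)\in\mathcal G}\#(\MM_t\cap Y_{d(t)})\ll_\varepsilon H^2.\]
At most $4/\delta_1+1$ primes of $\PP$ do not divide $d(t)$, and the condition at $7$ defining $Y_{d(t)}$ has codimension at most one. So $\MM_t\cap Y_{d(t)}$ has bounded index in $\MM_t$. By Markov's inequality and Lemma \ref{dual}, both $\MM_t$ and $\Sel_\phihat(E_t)$ have dimension $O_\varepsilon(1)$ with probability at least $\frac12-4\varepsilon$.

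For these pairs, (1) follows from \eqref{selseq}. The group $\Sha(E'_t)[\phi]$ is the quotient of $\Sel_\phi(E'_t)$ by a subgroup of $\MM_t$. There is also an exact sequence
\[0\longrightarrow\Sha(E'_t)[\phi]\longrightarrow\Sha(E'_t)[7]\longrightarrow\Sha(E_t)[\phihat],\]
whose last term is a quotient of $\Sel_\phihat(E_t)$. So (2) follows from \eqref{ratio}, and (3) from \eqref{TK}. It remains to replace $\varepsilon$ by $\varepsilon/5$.
\end{proof}

\section{Jacobians of curves of the form $y^p=x(x-a)(x-b)$}\label{s:allp}

We use the descent of \cite[\S\S3--4]{FS}. Over $k=\Q$ or $\Q_\ell$, evaluating $x$, $x-a$ and $x-b$ on divisors gives homomorphisms $r_0,r_1,r_2\colon J(k)\to k^*/k^{*p}$ with product $1$; the point $\infty$ contributes trivially. The descent map for $B\to J$ is $\partial=r_0r_1^3$. The group $\Sel(B)\subset\Q^*/\Q^{*p}$ consists of the classes that are everywhere locally in the image of $\partial$, and $\Sel(B)/\partial J(\Q)$ embeds in $\Sha(B)[p]$.

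\begin{lemma}\label{local}
Let $a,b$ be coprime and let $\ell\neq p$ be prime.
\begin{enumerate}
\item On $J(\Q_\ell)$, the valuation of $(r_0,r_1,r_2)$ modulo $p$ is a multiple of $(-1,1,0)$, $(-1,0,1)$ or $(0,-1,1)$, according as $\ell$ divides $a$, $b$ or $a-b$. For other $\ell$ it is zero.
\item The image $\partial J(\Q_\ell)$ contains all units. It is all of $\Q_\ell^*/\Q_\ell^{*p}$ if $v_\ell(a)=1$.
\item If $v_\ell(a)=1$, then $r_1/r_0$ takes values in the subgroup generated by $a^2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(x,y)$ be a point over a finite extension of $\Q_\ell$, with normalized valuation $v$ and with $y\neq0$. If a root $s\in\{0,a,b\}$ differs from the other two modulo $\ell$, the equation of the curve shows that $p\mid v(x-s)$. Now take norms.

(2) Modulo $\ell$, the polynomials $x(x-a)(x-b)$ and $x(x-a)^3$ are geometrically independent modulo $p$th powers. This is checked in each of the four cases; the case $\ell\mid b$ uses $p\neq5$. So for a unit $s$, the curve
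\[y^p=x(x-a)(x-b)\neq0,\qquad sz^p=x(x-a)^3\]
is smooth and geometrically irreducible over $\mathbb F_\ell$. It has a point over an extension of some degree $m\equiv1\pmod p$. Lifting this point and summing its conjugates gives a class on which $\partial$ equals $s^m\equiv s$. If $v_\ell(a)=1$, then $\partial[(0,0)-\infty]=-a^2/b$ has valuation $2$, and so the image is everything.

(3) Take $(x,y)$ as in (1), and put $g=(x-a)/x$. If $v(x)<v(a)$, then $g$ is a principal unit, and so a $p$th power. If $v(x)>v(a)$, the equation gives $x\equiv(ab)^{-1}$ and $g\equiv a^2b$ modulo $p$th powers. If $v(x-a)>v(a)$, it gives $g\equiv(a^2b)^{-1}$. In the remaining case $g$ is a unit and $pv(y)=2v(a)$. Then $p$ divides the ramification index, and the norm of $g$ is a $p$th power.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{allp}$]
Suppose that $a$ is exactly divisible by distinct primes $q_0,\dots,q_r$ and $\ell_0,\dots,\ell_r$, none equal to $p$. Suppose also that each $q_i\equiv1\pmod{p^2}$, and that $q_i$ is a $p$th power modulo $\ell_j$ if and only if $i\neq j$. Each $q_i$ is a $p$th power in $\Q_p$, so it lies in $\Sel(B)$ by Lemma \ref{local}(2).

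Let $s\in\langle q_0,\dots,q_r\rangle$ be the image under $\partial$ of a rational point. On the three vectors in Lemma \ref{local}(1), the valuation of $\partial$ is $2$, $-1$ and $-3$. It follows that at this point $r_1/r_0=p^ms$ for some $m\in\Z/p\Z$. This is a unit at each $\ell_j$, so by Lemma \ref{local}(3) it is a $p$th power there. These conditions determine $s$ from $m$. Hence at most $p$ classes in $\langle q_0,\dots,q_r\rangle$ come from rational points, and $\dim\Sha(B)[p]\geq r$.

If a set of primes has divergent reciprocal sum, then with probability tending to $1$ the integer $a$ is exactly divisible by at least $r+1$ of its members. So, outside a set of arbitrarily small density, we can find the $q_i$ below a fixed bound. For each of the finitely many choices of the $q_i$, and each $j$, the primes that can serve as $\ell_j$ have positive density by the Chebotarev theorem. So the $\ell_j$ exist with probability tending to $1$. Finally, $J$ is absolutely simple for $100\%$ of the values of $b/a$, by the application of Masser's specialization theorem in \cite[\S6]{FS}, and $B$ is isogenous to $J$.
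\end{proof}

\end{document}
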